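\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\QM}{\mathcal{Q}}

\begin{document}

\begin{center}
{\LARGE\bf Calabi-Yau modular forms of elliptic fibrations:\\[3pt]
a short proof of the limit theorem}\footnote{Math. classification:
14J32, 14J33, 11F03.\\
Keywords: quasi-modular forms, mirror map, Picard-Fuchs system.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Haghighat, Movasati and Yau showed that the Calabi-Yau modular forms of an
elliptic fibration over $\mathbb{P}^{n-1}$, expanded in the base parameter,
have coefficients built from classical quasi-modular forms. We give a short
proof for every dimension $n$ and all four fibre types. It uses a first
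integral of one Picard-Fuchs operator, the Leibniz rule for the other, and
Taylor's formula. We also determine exactly which field the coefficients
generate.
\end{abstract}

\section{Introduction}

The periods of a family of Calabi-Yau manifolds give rise to a differential
field, whose elements are known as Calabi-Yau modular forms. For the mirror of
an elliptic fibration, one expects classical modular forms to reappear when
these functions are expanded around the limit of large base. This expectation
goes back to Candelas, Font, Katz and Morrison \cite{CFKM}. For fibrations over
projective space it is the main theorem of Haghighat, Movasati and Yau
\cite{HMY}. The purpose of this paper is to prove that theorem without computing
any coefficient of the periods beyond the leading one, and without inverting the
Jacobian of the mirror map. We first state the result and then compare the
argument with earlier work.

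\subsection{Main statement}

Fix $n\geq 2$ and a triple $(a_0,a_1,a_2)$ from Table~\ref{groups}. Note that
$a_1+a_2=1$. Put $\theta_a=z_a\partial/\partial z_a$ and $x=a_0z_1$. The
Picard-Fuchs operators are
\begin{align}
L_1&=\theta_1^2-n\theta_1\theta_2-x(\theta_1+a_1)(\theta_1+a_2),\label{L1}\\
L_2&=\theta_2^n-(-1)^nz_2\prod_{k=0}^{n-1}(n\theta_2-\theta_1+k).\label{L2}
\end{align}
Let $\Pi^0,\Pi^1,\Pi^2$ be their usual Frobenius solutions
\cite{HKTY}.\footnote{For $n=1$ the operator $L_2$ has no solution of the form
$\Pi^2$, so this case does not arise.} Thus $\Pi^0$ is holomorphic at the origin
with value $1$, and for $b=1,2$ the function $\Pi^b-\Pi^0\log z_b$ is
holomorphic at the origin with value $0$. The mirror map is given by
$\tau_b=\Pi^b/\Pi^0$ and $q_b=e^{\tau_b}$. The field $\M_n$ of Calabi-Yau
modular forms is generated over $\C$ by
\begin{equation}\label{gens}
z_1,\quad z_2,\quad \theta_1^i\theta_2^j\Pi^0,\quad
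\theta_1^i\theta_2^j\left(\Pi^0\theta_a\Pi^b-\Pi^b\theta_a\Pi^0\right),
\qquad a,b=1,2,\quad i,j\geq0 .
\end{equation}
Its elements are meromorphic at the origin, where $(q_1,q_2)$ is a coordinate
system. Each $f\in\M_n$ therefore has a unique expansion
\begin{equation}\label{expansion}
f=\sum_{i\geq i_0}f_i(q_1)\,Q^i,\qquad Q:=q_2q_1^{n/2},\quad i_0\in\Z .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$(a_0,a_1,a_2)$ & Group & Modular forms\\ \hline
$(432,5/6,1/6)$ & $\mathrm{SL}(2,\Z)$ & $E_4,\ E_6$\\
$(64,3/4,1/4)$ & $\Gamma_0(2)$ & $E_2(\tau)-2E_2(2\tau),\ E_4$\\
$(27,2/3,1/3)$ & $\Gamma_0(3)$ & $E_2(\tau)-3E_2(3\tau),\ E_4,\ E_6$\\
$(16,1/2,1/2)$ & $\Gamma(2)$ & $\vartheta_2^4,\ \vartheta_3^4$\\ \hline
\end{tabular}
\caption{The four fibre types}
\label{groups}
\end{table}

Let $\QM$ be the field generated by $E_2$ and the last column of
Table~\ref{groups}. It is the fraction field of the ring of quasi-modular forms
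for the group in that row. Set
\[
F:=\Pi^0|_{z_2=0},\qquad q:=q_1|_{z_2=0},\qquad
K:=\C(z_1,F,\theta_1F),\qquad s:=\Big(\frac{z_1}{1-x}\Big)^{n/2}.
\]
Since $q=z_1+O(z_1^2)$, we may regard functions of $z_1$ as functions of $q$.
Then $F$ has weight one: it is a square root or a fourth root of a modular form,
see Table~\ref{identities}.

\begin{theo}\label{main}
For every $n\geq2$, every row of Table~\ref{groups} and every $f\in\M_n$, the
coefficients in \eqref{expansion} satisfy
\[
s^if_i(q)\in K=\QM(F).
\]
In particular, $f_i\in\QM(F)$ when $ni$ is even, $f_i^2\in\QM(F)$ for all $i$,
and all the $f_i$ are algebraic over $\QM$.
\end{theo}

This is \cite[Theorem 1]{HMY}, whose wording needs a comment. There the $f_i$
are said to lie in the field of quasi-modular forms, and \cite[\S4]{HMY} shows
that the field meant is $K$. Haghighat's later survey \cite[Theorem 1]{Hag}
states the conclusion as algebraicity over $\QM$. Theorem~\ref{main} gives both
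formulations, and supplies the factor $s^i$ that the first one needs when $ni$
is odd. In \S\ref{field} we see that this factor cannot be dropped and that $K$
cannot be replaced by a smaller field, such as $\QM$.

\subsection{Motivation}

Expanding periods in the base parameter in order to find quasi-modular forms is
a well established method. Hosono, Saito and Takahashi \cite{HST} applied it to
the rational elliptic surface. Klemm, Manschot and Wotschke \cite{KMW} adapted
their argument to compact threefolds; see also Alim and Scheidegger \cite{AS}
and Huang, Katz and Klemm \cite[\S5.3, \S6.4]{HKK}. For topological string
amplitudes in dimensions three and four, modularity has also been explained
through monodromy and the wave function property \cite{CKS,PS}. The only proof
we know of that covers the whole field $\M_n$, for all $n$, is the one in
\cite{HMY}.

That proof goes through eight propositions. It derives a second order equation
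for each $z_2$-coefficient of the periods. It solves the homogeneous equations
by derivatives of hypergeometric functions, and an inhomogeneous one by
variation of parameters. To reach the $f_i$, it inverts the Jacobian of the
mirror map, sets up a further recursion for $Q/z_2$, and enlarges $\M_n$ to a
field stable under $q_1^{-n/2}\partial/\partial q_2$.

We keep two ideas from \cite{HMY}. One is to work in the field $K$. The other,
sketched in the proofs of Propositions 5 and 6 there, is to subtract a
logarithmic multiple of $\Pi^0$ from $\Pi^b$ and let $L_2$ determine the
remainder. The rest is replaced by two observations.
\begin{enumerate}
\item At $z_2=0$ the equation $L_1=0$ has a first integral, \eqref{integral}
below. It gives both leading terms of the mirror map at once, and the exponent
$n/2$ in $Q$ is the one for which the constant of integration cancels. No
equation for the higher coefficients has to be solved.
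\item By Taylor's formula, each term $f_i(q_1)Q^i$ of the asserted form is
itself a series in $z_2$ over $K$. The terms of \eqref{expansion} can thus be
removed one at a time. This makes the Jacobian, the recursion for $Q/z_2$ and
the enlarged field unnecessary.
\end{enumerate}
The formulas for the leading terms are themselves known \cite[\S4]{HMY}. At
level three a closely related identity is due to Zagier \cite{Za1}. Order by
order inversion of a mirror map appears in \cite[\S3]{HST}, in a situation where
the fibre coordinate receives no corrections.

\section{Preliminaries: modular forms and the Gauss equation}

At $z_2=0$ the operator $L_1$ reduces to the Gauss operator
$\theta_1^2-x(\theta_1+a_1)(\theta_1+a_2)$. Its holomorphic and logarithmic
solutions are $F={}_2F_1(a_1,a_2;1;x)$ and $F\log q$. The classical formula for
their Wronskian, which is reproved in Proposition~\ref{leading}, says that on
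functions of $z_1$
\begin{equation}\label{partial}
\partial:=q\frac{d}{dq}=(1-x)F^2\,\theta_1 .
\end{equation}
Write $q=e^{2\pi i\tau}$ in the first three rows of Table~\ref{groups}, and
$q=e^{\pi i\tau}$ in the last. The modular input to Theorem~\ref{main} is the
list of inversion formulas of Jacobi and Ramanujan in Table~\ref{identities}.
See \cite[Chapter 17]{Be} for the last row, \cite{BBG} for the others, and
\cite[\S3.1]{Mo} for a treatment of all four together.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$a_0$ & $F$ & $E_4(\tau)/F^4$ & $E_6(\tau)/F^6$\\ \hline
$432$ & $F^4=E_4$ & $1$ & $1-2x$\\
$64$ & $F^2=2E_2(2\tau)-E_2(\tau)$ & $1+3x$ & $1-9x$\\
$27$ & $2F^2=3E_2(3\tau)-E_2(\tau)$ & $1+8x$ & $1-20x-8x^2$\\
$16$ & $F^2=\vartheta_3^4,\ \ xF^2=\vartheta_2^4$ & $1-x+x^2$ &
$(1+x)(1-2x)(1-\frac x2)$\\ \hline
\end{tabular}
\caption{Inversion formulas}
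\label{identities}
\end{table}

\begin{prop}\label{dictionary}
The field $K$ is stable under $\theta_1$ and $\partial$, and $K=\QM(F)$.
\end{prop}

\begin{proof}
Stability follows from the Gauss equation and \eqref{partial}. By
Table~\ref{identities}, the field generated by $F$ and the modular forms of
Table~\ref{groups} is $\C(x,F)$, and it contains $E_4$ and $E_6$. Write
$E_4=r(x)F^4$. Ramanujan's identity
$\frac{3}{2\pi i}\frac{dE_4}{d\tau}=E_2E_4-E_6$ becomes
\[
E_2=\frac{E_6}{E_4}+c\,(1-x)F^2\Big(\frac{\theta_1r}{r}
+4\,\frac{\theta_1F}{F}\Big),
\]
with $c=3/2$ in the last row and $c=3$ in the others. Hence $E_2$ and
$\theta_1F$ generate the same extension of $\C(x,F)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Split the mirror map into its leading term and a remainder:
\[
\tau_b=\lambda_b+\delta_b,\qquad
\lambda_b:=\log z_b+(\tau_b-\log z_b)|_{z_2=0}.
\]
Then $\lambda_1=\log q$, and $\delta_b$ is holomorphic and vanishes on $z_2=0$.
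We use $L_1$ to find $\lambda_b$, and $L_2$ to control $\delta_b$.

\subsection{A first integral}

\begin{prop}\label{leading}
We have
\[
\theta_1\lambda_1=\frac1{(1-x)F^2},\qquad
\lambda_2+\frac n2\lambda_1=\log(sz_2).
\]
In particular, $\theta_a\lambda_b\in K$ for $a,b=1,2$.
\end{prop}

\begin{proof}
Since $a_1+a_2=1$,
\[
L_1=\theta_1\circ(1-x)\theta_1-a_1a_2x-n\theta_1\theta_2 .
\]
This operator preserves the exponent of $z_2$, so it annihilates the parts $F$
and $F\lambda_b$ of $\Pi^0$ and $\Pi^b$ in which that exponent is zero. As
$\theta_2\lambda_b$ is constant, the product rule gives
\begin{equation}\label{integral}
0=F\cdot L_1(F\lambda_b)
=\theta_1\Big[F^2\Big((1-x)\,\theta_1\lambda_b
-\frac n2\,\theta_2\lambda_b\Big)\Big].
\end{equation}
The bracket thus equals its value at $z_1=0$, which is $1$ for $b=1$ and $-n/2$
for $b=2$. The case $b=1$ is the first formula. For
$\lambda=\lambda_2+\frac n2\lambda_1$ the two constants cancel, and so
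\[
\theta_1\lambda=\frac{n}{2(1-x)}=\theta_1\log s .
\]
The difference $\lambda-\log(sz_2)$ depends only on $z_1$ and tends to $0$ with
$z_1$. It therefore vanishes.
\end{proof}

\subsection{Expansion in $z_2$}

\begin{prop}\label{series}
We have $\Pi^0\in K[[z_2]]$ and $\delta_1,\delta_2\in z_2K[[z_2]]$.
Consequently $\M_n\subset K((z_2))$.
\end{prop}

\begin{proof}
Write $L_2=\theta_2^n-z_2P(\theta_1,\theta_2)$, where $P$ is a polynomial. For
$h=\sum_{i\geq0}h_i(z_1)z_2^i$ and $i\geq1$, the coefficient of $z_2^i$ in
$L_2h$ is $i^nh_i-P(\theta_1,i-1)h_{i-1}$. By induction on $i$,
\begin{equation}\label{recursion}
h_0\in K\ \text{ and }\ L_2h\in K[[z_2]]\quad\Longrightarrow\quad
h\in K[[z_2]].
\end{equation}
This applies to $h=\Pi^0$. Next take $h=\Pi^0\delta_b=\Pi^b-\lambda_b\Pi^0$, for
which $h_0=0$ and $L_2h=-L_2(\lambda_b\Pi^0)$. Expand the last expression by the
Leibniz rule. The terms in which $\lambda_b$ is not differentiated add up to
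$-\lambda_bL_2\Pi^0=0$. All other terms lie in $K[[z_2]]$, by
Proposition~\ref{leading}. So \eqref{recursion} applies again, and dividing by
the unit $\Pi^0$ gives $\delta_b\in z_2K[[z_2]]$. Finally,
\[
\Pi^0\theta_a\Pi^b-\Pi^b\theta_a\Pi^0
=(\Pi^0)^2(\theta_a\lambda_b+\theta_a\delta_b),
\]
so all the generators \eqref{gens} lie in $K[[z_2]]$.
\end{proof}

\subsection{Expansion in $Q$}\label{taylorsection}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\delta_2+\frac n2\delta_1$. The last two propositions give
\[
q_1=q\,e^{\delta_1},\qquad Q=s\,z_2\,e^{\delta},\qquad
\delta_1,\delta\in z_2K[[z_2]].
\]
We argue by induction on $i\geq i_0$. Suppose that $f_j\in s^{-j}K$ for all
$j<i$. Each $s^{-j}K$ is stable under $\partial$, because $\partial s/s\in K$.
For $j<i$, Taylor's formula then shows that
\[
f_j(q_1)\,Q^j=z_2^j\,e^{j\delta}\sum_{k\geq0}
\frac{\delta_1^k}{k!}\;s^j\,(\partial^kf_j)(q)\ \in\ K((z_2)).
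\]
Since $f\in K((z_2))$, the series
\[
f-\sum_{j<i}f_j(q_1)\,Q^j=s^if_i(q)\,z_2^i+O(z_2^{i+1})
\]
also lies in $K((z_2))$. Hence $s^if_i(q)\in K$, and $K=\QM(F)$ by
Proposition~\ref{dictionary}. The remaining assertions follow from $s^2\in K$,
from $s\in K$ for even $n$, and from $F^4\in\QM$.
\end{proof}

\section{The field of coefficients}\label{field}

The proof of Theorem~\ref{main} is complete. In this section we show that its
conclusion is sharp, and we describe how far the coefficients are from lying in
$\QM$ itself.

\begin{prop}\label{sharp}
The coefficients $f_i$ of the elements of $\M_n$ generate the field $K(s)$. The
coefficients $f_0$ already generate $K$.
\end{prop}

\begin{proof}
For $f=z_1,\ \Pi^0,\ \theta_1\Pi^0$ we have $f_0=z_1,\ F,\ \theta_1F$. For
$f=z_2$ we have $f_1=1/s$. Theorem~\ref{main} gives the opposite inclusions.
\end{proof}

For instance, in the first row $f=\Pi^0$ has $f_0=E_4^{1/4}$. This is branched
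at the simple zero $\tau=e^{2\pi i/3}$ of $E_4$, so it is not in $\QM$. For odd
$n$, the coefficient $1/s=q^{-n/2}(1+O(q))$ is not in $K$, whose elements are
Laurent series in $q$. The next result says that the period $\Pi^0$ and one
square root are the only obstructions.

Let $d=4$ in the first row of Table~\ref{groups} and $d=2$ in the others, and
put
\[
p:=z_1(1-x),\qquad \chi:=(p/F^4)^{n/2}.
\]
By Table~\ref{identities}, $F^d$ and $p$ lie in $\QM$. Thus $\chi^2\in\QM$, and
$\chi\in\QM$ for even $n$. In the first row $p=\eta^{24}/E_4^3$ and
$\chi=\eta^{12n}/E_4^{2n}$.

\begin{prop}\label{descent}
Every element of $\M_n$ is a sum of terms $(\Pi^0)^kg$ with $0\leq k<d$, where
$g\in\M_n$ and the coefficients of $g$ satisfy $g_i\in\chi^i\QM$ for all $i$.
\end{prop}

\begin{proof}
We repeat the proof of Theorem~\ref{main}, keeping track of powers of $F$. Let
$y=z_1^nz_2$, and let $D=z_1^{-1}(\theta_1-n\theta_2)$ be the derivative in
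$z_1$ at fixed $y$. Then
\[
L_2=\theta_2^n-yD^n .
\]
Let $A_k$ be the set of Laurent series $\sum h_iy^i$ with
$h_i\in F^{k-2ni}\QM$. Then $A_0$ is a field, $A_k=F^kA_0$, $A_d=A_0$ and
$y\in A_{2n}$. The field $\QM$ is stable under $\partial$, since derivatives of
quasi-modular forms are quasi-modular \cite[\S5.3]{Za2}. On functions of $z_1$
we have $D=(pF^2)^{-1}\partial$. Hence $DA_k\subset A_{k-2}$, and clearly
$\theta_2A_k\subset A_k$.

The coefficient of $y^i$ in $L_2h$ is $i^nh_i-D^nh_{i-1}$. So a power series $h$
with $h_0\in F\QM$ and $L_2h\in A_1$ lies in $A_1$. In particular
$\Pi^0\in A_1$. Let $\lambda$ be either $\log q$ or
$\log(sz_2)=\log(y/p^{n/2})$. Then $D\lambda\in A_{-2}$ and $\theta_2\lambda$ is
constant, so the Leibniz rule gives $L_2(\lambda\Pi^0)\in A_1$. As in
Proposition~\ref{series}, it follows that $\delta_1,\delta\in A_0$. Since
$\chi Q=(y/F^{2n})e^{\delta}\in A_0$, the induction of \S\ref{taylorsection}
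gives $g_i\in\chi^i\QM$ for every $g\in\M_n\cap A_0$.

The field $\M_n$ is generated by $1-2x$, $y$, $\Pi^0$ and the derivatives of
positive order of $\Pi^0$, $\tau_1$ and $\log Q$ under $D$ and $\theta_2$. Each
of these lies in some $A_k=(\Pi^0)^kA_0$; for $1-2x$ this is read off from
Table~\ref{identities}. Hence $\M_n$ is generated over $\M_n\cap A_0$ by
$\Pi^0$, and $(\Pi^0)^d\in\M_n\cap A_0$.
\end{proof}

In the first row, the grading used here reflects the involution $x\mapsto1-x$ of
the Picard-Fuchs system, for which see \cite{CFKM} and \cite[\S3.2]{KMW}.

\section{Main example}

We illustrate the proof with the fourfold of \cite{HMY}, where $n=4$ and
$a_0=432$. In the notation of \S\ref{field}, the first step of the recursion is
\[
\Pi^0\delta_1=\big(D^4(F\log q)-\log q\cdot D^4F\big)\,y+O(y^2).
\]
The Gauss equation reads $D(pDu)=60u$. Differentiating it twice shows that its
solutions satisfy $D^4u=\alpha u+\beta Du$, where $\alpha\in\C(z_1)$ and
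$\beta=-6(1-2x)(1-824p)/p^3$. Therefore
\[
\Pi^0\delta_1=\frac{\beta}{pF}\,y+O(y^2)
=-\frac{6\,(1-1688z_1+1067904z_1^2-307556352z_1^3)}{(1-432z_1)^4F}\,z_2
+O(z_2^2),
\]
in agreement with \cite[\S6.2]{HMY}. Substituting $y=p^2Q+O(Q^2)$ and using
Table~\ref{identities}, we get
\[
\delta_1=-\frac{E_4E_6\,(113E_4^3+103E_6^2)}{36\,\eta^{48}}\,Q+O(Q^2).
\]
Since $q=q_1e^{-\delta_1}$ and $\partial p=pE_6/E_4$, Taylor's formula gives
\[
z_1(1-432z_1)=\frac{\eta^{24}}{E_4^3}
+\frac{E_6^2\,(113E_4^3+103E_6^2)}{36\,E_4^3\,\eta^{24}}\;q_2q_1^2+O(q_2^2),
\]
where the modular forms are evaluated at $q_1$.

\end{document}
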